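\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\sod}[1]{\langle #1\rangle}
\newcommand{\orth}{^{\perp}}
\newcommand{\lorth}{{}^{\perp}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chara}{char}

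\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Spherical quotients]{Spherical quotients and the classification\\ of spherical subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherelike object of a triangulated category is known to be spherical in a unique maximal subcategory. We show that it is spherical in a unique maximal subquotient, which contains this subcategory and can be larger. We then determine which categories occur as spherical subcategories of smooth and proper categories. Finally, we answer a question of Hochenegger, Kalck and Ploog: the poset of spherical subcategories can have infinite height, and in characteristic zero it can contain every countable poset.
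\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\noindent
An object $F$ of a triangulated category $\DD$ is \emph{$d$-spherelike} if $\Hom^\bullet(F,F)\cong\kk\oplus\kk[-d]$, and \emph{$d$-spherical} if moreover $F[d]$ is Serre dual to $F$. The second condition is what makes the twist functor of Seidel and Thomas \cite{ST} invertible. Hochenegger, Kalck and Ploog \cite{HKP} measure its failure by an object $Q_F$, the asphericity. Their main theorem says that the \emph{spherical subcategory} $\DD_F=\lorth Q_F$ is the largest triangulated subcategory in which $F$ is spherical.

Passing to $\DD_F$ discards every object that is not left orthogonal to $Q_F$. Our first result says that it suffices to discard the thick subcategory generated by $Q_F$. Under the same hypotheses as in \cite{HKP}, it extends their theorem from subcategories to subquotients.

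\begin{theorem*}[Theorem~\ref{thm:subquotient} \& Corollary~\ref{cor:extremes}]
Let $\DD$ be Hom-finite and let $F\in\DD$ be $d$-spherelike with a Serre dual. Then $F$ is $d$-spherical in the \emph{spherical quotient} $\DD^F=\DD/\sod{Q_F}$, and this is the unique maximal subquotient with that property. Precisely, let $\NN\subset\UU\subset\DD$ be triangulated subcategories with $F\in\UU$ and $\NN\subset F\orth$. Then $F$ is $d$-spherical in $\UU/\NN$ if and only if the natural functor $\UU/\NN\to\DD^F/\sod{\NN}$ is fully faithful.
\end{theorem*}

The case $\NN=0$ gives back the theorem of \cite{HKP}. The condition $\NN\subset F\orth$ singles out those quotients of $\DD$ in which $F$ survives and to which its twist descends. The Serre dual cannot be dispensed with; see Example~\ref{ex:no-dual}.

The quotient determines the subcategory, and this allows us to prove a converse. We call a category \emph{compactifiable} if it is the quotient of a smooth and proper category by the thick subcategory generated by one object. We write $\BB_\fin\subset\BB$ for the subcategory of objects $B$ such that $\Hom^\bullet(B,A)$ is finite-dimensional for all $A\in\BB$.

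\begin{theorem*}[Theorem~\ref{thm:classification}]
If $\DD$ is smooth and proper, then $\DD_F\cong(\DD^F)_\fin$. A category with a distinguished object is of the form $(\DD_F,F)$, with $\DD$ smooth and proper and $F$ spherelike, if and only if it is of the form $(\BB_\fin,S)$, with $\BB$ compactifiable and $S$ spherical in $\BB_\fin$.
\end{theorem*}

For instance, in characteristic zero, the perfect complexes with proper support on any quasi-projective variety form a spherical subcategory as soon as they contain a spherical object.

The closest earlier work is by Hochenegger and Meachan \cite{HM}, who generalise the theorem of \cite{HKP} from objects to functors and continue to work with subcategories. Abell\'an and G\"odicke \cite{AG} make an adjunction spherical by taking a limit or colimit along its twists. Their colimit differs from $\DD^F$, because $Q_F$ is fixed by the twist and so does not become zero there.

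\smallskip

Ordered by inclusion, the spherical subcategories of $\DD$ form the \emph{spherelike poset} $\PP(\DD)$. The introduction of \cite{HKP2} asks whether its height is bounded, and whether the rank of the Grothendieck group is a bound. Both questions have a negative answer.

\begin{theorem*}[Proposition~\ref{prop:countable}, Example~\ref{ex:five} \& Theorem~\ref{thm:universal}]
Over any algebraically closed field, there is a finite-dimensional algebra $\Lambda$ of finite global dimension, with five simple modules, such that $\PP(\Db(\Lambda))$ has an infinite chain. In characteristic zero, there is one with seven simple modules such that every countable poset embeds into $\PP(\Db(\Lambda))$. On the other hand, all chains in $\PP(\DD)$ are countable if $\DD$ is smooth and proper.
\end{theorem*}

Infinite height also occurs for a smooth projective threefold, by Proposition~\ref{prop:threefold}. We do not know whether all countable posets can be realised in positive characteristic, or on a variety.

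\begin{convention}
The ground field $\kk$ is algebraically closed. Categories are $\kk$-linear and essentially small, and subcategories are full and closed under isomorphisms. We put $\Hom^\bullet(A,B)=\bigoplus_i\Hom(A,B[i])[-i]$ and take orthogonals with respect to $\Hom^\bullet$. Angle brackets denote the thick subcategory generated by their contents. In a semi-orthogonal decomposition $\sod{\cA,\CC}$ we have $\Hom^\bullet(\CC,\cA)=0$. A star denotes the $\kk$-dual.
\end{convention}

\section{Preliminaries}

\noindent
Nothing in this section is new.

\subsubsection*{Spherelike objects}
A \emph{Serre dual} $\SSS F$ of $F$ is an object representing $\Hom(F,-)^*$. This notion, and hence that of a spherical object, makes sense without Hom-finiteness.

Let $\DD$ be Hom-finite and $F$ be $d$-spherelike with a Serre dual. Put $\omega(F)=\SSS F[-d]$. By \cite[Lem.~4.1 \& App.~A]{HKP}, there is a morphism $w\colon F\to\omega(F)$ such that
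\begin{equation}\label{eq:w}
 w_*\colon\Hom^\bullet(F,F)\to\Hom^\bullet(F,\omega(F))\quad\text{is bijective.}
\end{equation}
The \emph{asphericity} $Q=Q_F$ is the cone of $w$. Thus $Q\in F\orth$, and $F$ lies in $\DD_F=\lorth Q$.

Suppose that $\DD=\sod{\cA,\CC}$ has a Serre functor and that $F,F'\in\CC$ are spherical in $\CC$. Then $\DD_F=\sod{\cA\cap\lorth F,\CC}$ by \cite[Thm.~4.7]{HKP}. In particular,
\begin{equation}\label{eq:compare}
 \DD_F\subset\DD_{F'}\iff\cA\cap\lorth F\subset\cA\cap\lorth F'.
\end{equation}

\subsubsection*{Verdier quotients}
For a triangulated subcategory $\NN\subset\DD$ we use the following facts; see \cite[Ch.~II]{Verdier}.
\begin{itemize}
\item[(V1)] $\Hom_\DD(A,B)=\Hom_{\DD/\NN}(A,B)$ if $A\in\lorth\NN$ or $B\in\NN\orth$.
\item[(V2)] If $\NN\subset\UU\subset\DD$, then $\UU/\NN\to\DD/\NN$ is fully faithful. For any class $\Omega$ of objects, $(\DD/\NN)/\sod{\Omega}=\DD/\sod{\NN,\Omega}$.
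\item[(V3)] Natural transformations between functors on $\DD/\NN$ are the same as natural transformations between their restrictions to $\DD$.
\end{itemize}

\subsubsection*{Smooth and proper categories}
We call $\DD$ \emph{smooth and proper} if $\DD=\Perf(R)$ for a dg algebra $R$ which has finite-dimensional cohomology and is perfect as a bimodule over itself. Smoothness is Morita invariant, so it can be tested on the diagonal bimodule of any dg category of generators. Examples are $\Db(X)$ for a smooth projective variety $X$, and $\Db(\Lambda)$ for a finite-dimensional algebra $\Lambda$ of finite global dimension.

Such a category is idempotent complete, $\Hom^\bullet$-finite and strongly generated \cite{Lunts}. By \cite[Thm.~1.3]{BVdB}, applied to $\DD$ and its opposite, it is \emph{saturated}: every cohomological functor $H$ of either variance with $\sum_i\dim H(A[i])<\infty$ for all $A$ is representable. In particular, it has a Serre functor.

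\section{Spherical quotients}

\noindent
In this section, $\DD$ is Hom-finite and $F\in\DD$ is $d$-spherelike with a Serre dual, except in Example~\ref{ex:no-dual}.

\subsection{The spherical quotient $\DD^F$}
We define $\DD^F=\DD/\sod{Q}$. The first observation is that the Serre dual of $F$ survives in suitable quotients.

\begin{lemma}\label{lem:survive}
Let $\NN\subset F\orth$ be a triangulated subcategory. In $\DD/\NN$, the object $F$ is $d$-spherelike with Serre dual $\SSS F$, and \eqref{eq:w} holds. If $Q\in\NN$, then $F$ is $d$-spherical in $\DD/\NN$.
\end{lemma}

\begin{proof}
We have $F\in\lorth\NN$, and therefore $\SSS F\in\NN\orth$ by Serre duality. By (V1), the functors $\Hom(F,-)$ and $\Hom(-,\SSS F)$ take the same values in $\DD$ and in $\DD/\NN$. The duality between them is natural on $\DD/\NN$ by (V3). If $Q\in\NN$, then $w$ becomes an isomorphism $F\cong\SSS F[-d]$.
\end{proof}

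\begin{theorem}\label{thm:subquotient}
Let $\NN\subset\UU\subset\DD$ be triangulated subcategories with $F\in\UU$ and $\NN\subset F\orth$. The following are equivalent:
\begin{enumerate}
\item $F$ is $d$-spherical in $\UU/\NN$.
\item $\Hom^\bullet_{\DD/\NN}(U,Q)=0$ for all $U\in\UU$.
\item The functor $\UU/\NN\to\DD/\sod{\NN,Q}=\DD^F/\sod{\NN}$ is fully faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\BB=\DD/\NN$. By (V2), we may regard $\UU/\NN$ as a subcategory of $\BB$.

(1)$\Rightarrow$(2). We adapt the Yoneda argument of \cite[Thm.~4.6]{HKP}. On $\UU/\NN$, the functors $\Hom_\BB(-,F)$ and $\Hom_\BB(-,\omega(F))$ are both isomorphic to $\Hom_\BB(F[-d],-)^*$, by (1) and Lemma~\ref{lem:survive} respectively. Since $F\in\UU/\NN$, the resulting isomorphism between them is composition with some $w'\colon F\to\omega(F)$. By \eqref{eq:w}, we can write $w'=wu$ with $u\in\End(F)$. As $w'_*$ is injective on the finite-dimensional algebra $\End(F)$, so is left multiplication by $u$. Hence $u$ is a unit. It follows that $w$ induces a bijection $\Hom^\bullet_\BB(U,F)\to\Hom^\bullet_\BB(U,\omega(F))$ for each $U\in\UU$, which is (2).

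(2)$\Rightarrow$(3). Apply (V1) to the subcategory $\sod{Q}\subset\BB$.

(3)$\Rightarrow$(1). We have $\sod{\NN,Q}\subset F\orth$. By Lemma~\ref{lem:survive}, $F$ is $d$-spherical in $\DD/\sod{\NN,Q}$, and so it is in every full subcategory containing it.
\end{proof}

We record the two extreme cases $\UU=\DD$ and $\NN=0$.

\begin{corollary}\label{cor:extremes}
\begin{enumerate}
\item For a thick subcategory $\NN\subset F\orth$, the object $F$ is $d$-spherical in $\DD/\NN$ if and only if $Q\in\NN$. In particular, $F$ is $d$-spherical in $\DD^F$.
\item For a triangulated subcategory $\UU$ containing $F$, the object $F$ is $d$-spherical in $\UU$ if and only if $\UU\subset\DD_F$, if and only if $\UU\to\DD^F$ is fully faithful.
\end{enumerate}
\end{corollary}

\begin{remark}
The proofs use only \eqref{eq:w}. A morphism $w$ with this property exists whenever $\Hom^\bullet(F,F)$ is a graded Frobenius algebra with trace in degree $d$. So the theorem also holds for such objects, for example those with the endomorphism algebra of a $\mathbb P^n$-object, if `$d$-spherical' is replaced by `$d$-Calabi--Yau'.
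\end{remark}

\subsection{Twist functors}
Assume here that $\DD$ is algebraic, idempotent complete and $\Hom^\bullet$-finite. Then the twist $\TTT_F$ is defined, and there are natural triangles
\[ \Hom^\bullet(F,A)\otimes F\to A\xrightarrow{\eta_A}\TTT_F(A). \]
By \cite[Lem.~3.3]{HKP}, a thick subcategory $\NN$ not containing $F$ is preserved by $\TTT_F$ exactly if $\NN\subset F\orth$.

\begin{proposition}
Let $\NN$ be thick with $F\notin\NN$. Then $\TTT_F$ induces an autoequivalence of $\DD/\NN$ if and only if $Q\in\NN\subset F\orth$.
\end{proposition}

\begin{proof}
Suppose that it does. Then $\NN\subset F\orth$, and we work in $\DD/\NN$. We have $\eta_F=0$ since the evaluation map for $F$ splits, and $\eta_{Q[-1]}$ is invertible since $Q\in F\orth$. By naturality, $\TTT_F$ kills the connecting morphism $Q[-1]\to F$, which is therefore zero. So $Q$ is a direct summand of $\omega(F)$. But $\Hom(Q,\omega(F))=0$ by Lemma~\ref{lem:survive}. Hence $Q\in\NN$.

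Conversely, let $Q\in\NN\subset F\orth$. The dg quotient \cite{Drinfeld} enhances $\DD/\NN$. As $\Hom^\bullet(F,-)$ is unchanged, $\TTT_F$ induces the twist along $F$ formed in $\DD/\NN$. There $F$ is spherical, and $\Hom^\bullet(F,A)$ and $\Hom^\bullet(A,F)$ are finite-dimensional for all $A$. So the twist is an autoequivalence of the idempotent completion, by \cite[Thm.~5.1]{AL}; compare \cite[Rem.~3.2]{HKP}. By the defining triangle, an object of the completion lies in $\DD/\NN$ if and only if its twist does.
\end{proof}

\subsection{The role of the Serre dual}

\begin{example}\label{ex:no-dual}
Consider the linear category with objects $P_1,P_2,\ldots$ and $F$, whose non-zero morphism spaces are
\[ \Hom(P_i,P_j)=\kk\ \ (i\le j),\qquad\Hom(P_i,F)=\kk,\qquad\End(F)=\kk[\varepsilon]/\varepsilon^2. \]
Composition is multiplication, with $\varepsilon$ killing $\Hom(P_i,F)$. Let $\DD$ be the bounded homotopy category of its additive hull. Then $\DD$ is Hom-finite and $F$ is $0$-spherelike. It is not spherical, since $\Hom(P_1,F)\ne0=\Hom(F,P_1)$.

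Put $\NN_n=\sod{P_m:m\ge n}\subset F\orth$. For $i<n$, the cone of $P_i\to P_n$ lies in $\lorth\NN_n\cap\lorth F$, and it becomes isomorphic to $P_i[1]$ in $\DD/\NN_n$. By (V1), all $P_i$ are orthogonal to $F$ on both sides in $\DD/\NN_n$. So $F$ generates a direct factor $\Perf(\kk[\varepsilon]/\varepsilon^2)$, and it is $0$-spherical in $\DD/\NN_n$. However, looking at minimal complexes shows $\bigcap_n\NN_n=0$. Thus there is no smallest $\NN\subset F\orth$ such that $F$ is spherical in $\DD/\NN$.
\end{example}

\section{The classification of spherical subcategories}

\noindent
We call $\BB$ \emph{compactifiable} if $\BB\cong\DD_0/\sod{K}$ for a smooth and proper $\DD_0$ and an object $K\in\DD_0$. Up to direct summands, this is the existence of a smooth categorical compactification in the sense of Efimov \cite{Efimov}. An object $B\in\BB$ is \emph{finite} if $\dim\Hom^\bullet(B,A)<\infty$ for all $A\in\BB$. The finite objects form the subcategory $\BB_\fin$.

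\subsection{Finite objects}
The next lemma is probably known to experts.

\begin{lemma}\label{lem:finite}
Let $\DD_0$ be smooth and proper and $\BB=\DD_0/\sod{K}$. The quotient functor restricts to an equivalence $\lorth K\cong\BB_\fin$. The same holds if $\BB$ is replaced by its idempotent completion.
\end{lemma}

\begin{proof}
By (V1), $\lorth K$ embeds into $\BB_\fin$. Let $B$ be finite. As $\DD_0$ is saturated, the restriction of $\Hom_\BB(B,-)$ to $\DD_0$ is isomorphic to $\Hom_{\DD_0}(A,-)$ for some $A\in\DD_0$. This functor vanishes on all shifts of $K$, so $A\in\lorth K$. Now (V1) and (V3) give $\Hom_\BB(A,-)\cong\Hom_\BB(B,-)$, and hence $A\cong B$. An isomorphism of additive functors extends to direct summands, so the argument also applies to the idempotent completion.
\end{proof}

\subsection{Adjoining a morphism}
A quotient in which $F$ is spherical kills $Q_F$, but it may kill much more. We now change the ambient category, keeping the quotient, so that the new asphericity generates the whole kernel.

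\begin{proposition}\label{prop:adjoin}
Let $\DD_0$ be smooth and proper, let $F\in\DD_0$ be $d$-spherelike, and let $K\in F\orth$ satisfy $Q_F\in\sod{K}$. There are a smooth and proper category $\DD$ and an exact functor $j\colon\DD_0\to\DD$ such that $jF$ is $d$-spherelike and $j$ induces an equivalence $\DD_0/\sod{K}\cong\DD^{jF}$.
\end{proposition}

\begin{proof}
Let $\RR$ be a smooth pretriangulated dg category with $H^0(\RR)=\DD_0$. Let $\TT$ arise from $\RR$ by freely adjoining a closed morphism $a\colon K\to F$ of degree $0$. Sorting words by the number of letters $a$, we get
\[ \TT(X,Y)=\RR(X,Y)\oplus\bigoplus_{n\ge1}\RR(F,Y)\otimes\RR(F,K)^{\otimes(n-1)}\otimes\RR(X,K). \]
Put $\DD=\Perf(\TT)$, let $j$ be the induction functor, and let $j^r$ be its right adjoint, restriction of modules. Since $\RR(F,K)$ is acyclic, so are the summands with $n\ge2$. Hence
\begin{equation}\label{eq:monad}
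 j^rjY\cong Y\oplus\big(\Hom^\bullet(F,Y)\otimes K\big)\qquad\text{for } Y\in\DD_0,
\end{equation}
and the unit of adjunction is the inclusion of the first summand. If $G$ generates $\DD_0$, then $jG$ generates $\DD$. So \eqref{eq:monad} shows that $j^r$ maps $\DD$ to $\DD_0$ and that $\DD$ is $\Hom^\bullet$-finite.

\emph{Smoothness.} As for any tensor category (compare \cite{Keller}), there is an exact sequence of $\TT$-bimodules
\[ 0\to\TT(F,-)\otimes\TT(-,K)\to\TT\otimes_\RR\TT\to\TT\to0, \]
where the first map sends $s\otimes t$ to $sa\otimes t-s\otimes at$. The left term is representable. On either side, $\TT$ is a direct sum of representable $\RR$-modules tensored with complexes of vector spaces. So the middle term is the derived induction of the diagonal bimodule of $\RR$, and is perfect. Thus $\DD$ is smooth and proper.

\emph{The quotient.} From \eqref{eq:monad} and $K\in F\orth$ we get $\Hom^\bullet(jF,jY)=\Hom^\bullet(F,Y)$. So $jF$ is $d$-spherelike and $jK\in(jF)\orth$. Moreover, the unit $K\to j^rjK$ is invertible. Therefore $j^r\sod{jK}\subset\sod{K}$, and the counit $jj^rZ\to Z$ is invertible for all $Z\in\sod{jK}$.

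It follows that $j\dashv j^r$ descends to an adjunction between $\DD_0/\sod{K}$ and $\DD/\sod{jK}$. There the unit is invertible by \eqref{eq:monad}. So the counit is invertible on all objects $jY$, and then everywhere, as these generate. Hence $\DD_0/\sod{K}\cong\DD/\sod{jK}$.

\emph{The asphericity.} It remains to show that $Q'=Q_{jF}$ generates $\sod{jK}$. By Corollary~\ref{cor:extremes}(1), $F$ is $d$-spherical in $\DD_0/\sod{K}$. So $jF$ is $d$-spherical in $\DD/\sod{jK}$, and the same corollary gives $Q'\in\sod{jK}$. In particular, $Q'\cong jj^rQ'$. Applying $j^r$ to the triangle defining $Q'$ yields
\[ F\oplus\big(\Hom^\bullet(F,F)\otimes K\big)\to j^r\omega(jF)\to j^rQ'. \]
By adjunction and Serre duality, $\Hom^\bullet(K,j^r\omega(jF))$ is a shift of $\Hom^\bullet(jF,jK)^*=0$. So the first map vanishes on the summand $\mathrm{id}_F\otimes K$, and $K[1]$ is a direct summand of $j^rQ'$. Then $jK[1]$ is a direct summand of $Q'$.
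\end{proof}

\subsection{The classification}
Two pairs, each consisting of a triangulated category and an object, are \emph{equivalent} if some exact equivalence matches the objects up to isomorphism.

\begin{theorem}\label{thm:classification}
Let $\DD$ range over the smooth and proper categories, and $F$ over their $d$-spherelike objects.
\begin{enumerate}
\item The quotient functor restricts to an equivalence $\DD_F\cong(\DD^F)_\fin$.
\item Up to equivalence, the pairs $(\DD^F,F)$ are exactly the pairs $(\BB,S)$ where $\BB$ is compactifiable and $S$ is finite and $d$-spherical in $\BB$.
\item Up to equivalence, the pairs $(\DD_F,F)$ are exactly the pairs $(\BB_\fin,S)$ where $\BB$ is compactifiable and $S$ is $d$-spherical in $\BB_\fin$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is Lemma~\ref{lem:finite} for $K=Q_F$. Together with Corollary~\ref{cor:extremes}, it shows that the pairs $(\DD^F,F)$ and $(\DD_F,F)$ have the stated form.

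For the converses, write $\BB=\DD_0/\sod{K}$. By Lemma~\ref{lem:finite}, $S$ is the image of a $d$-spherelike object $F_0\in\lorth K$.

(2) Corollary~\ref{cor:extremes}(1) gives $Q_{F_0}\in\sod{K}$, so Proposition~\ref{prop:adjoin} applies.

(3) Here $F_0$ is $d$-spherical in $\lorth K$, so $\lorth K\subset\lorth Q_{F_0}$ by Corollary~\ref{cor:extremes}(2). Hence $K'=K\oplus Q_{F_0}\in F_0\orth$ has the same left orthogonal as $K$. The category $\DD_0/\sod{K'}$ therefore has the same finite part as $\BB$, and $F_0$ is $d$-spherical in all of it. Now apply (2) and (1).
\end{proof}

By (1), the embedding $\DD_F\to\DD^F$ is an equivalence precisely when $\DD^F$ is $\Hom^\bullet$-finite. We do not claim that the realising category $\DD$ in (2) and (3) can be chosen to be the derived category of a variety or of an ordinary algebra.

\section{The spherelike poset}

\noindent
As in \cite{HKP2}, let $\PP(\DD)$ be the set of spherical subcategories of $\DD$, ordered by inclusion. An embedding of posets is a map that preserves and reflects the order.

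\subsection{Chains are countable}

\begin{proposition}\label{prop:countable}
If $\DD$ is smooth and proper, every chain of subcategories of the form $\lorth Q$, with $Q\in\DD$, is countable.
\end{proposition}

\begin{proof}
Write $\DD=\Perf(R)$ and replace $R$ by a minimal $A_\infty$-model, which is finite-dimensional. For any $A\in\DD$, the object $A\oplus A[1]$ has class zero in the Grothendieck group. By \cite[Thm.~2.1]{Thomason}, it is built from $R$ by shifts and cones alone. As we only care about vanishing of $\Hom^\bullet$, we may thus assume that all objects considered are twisted complexes $(R[a_1]\oplus\dots\oplus R[a_n],\delta)$ with $\delta$ strictly triangular.

For fixed $a_1,\dots,a_n$, the Maurer--Cartan equation defines an affine algebraic set $M$, parametrising objects $Q_m$. There are countably many such $M$, so it suffices to treat chains within one of them.

For fixed $A$, the space $\Hom^\bullet(A,Q_m)$ is the cohomology of a finite-dimensional complex whose differential is polynomial in $m$. Its vanishing is an open condition on $m$. Therefore
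\[ Z_m=\{m':\lorth Q_{m'}\subset\lorth Q_m\}=\bigcap_{A\notin\lorth Q_m}\{m':A\notin\lorth Q_{m'}\} \]
is closed in $M$. Clearly $\lorth Q_m\subset\lorth Q_{m'}$ if and only if $Z_m\subset Z_{m'}$.

Finally, chains of closed subsets of $M$ are countable. Indeed, let $Z\subsetneq Z'$ be closed, and let $e$ be the largest dimension in which their sets of irreducible components differ. Every $e$-dimensional component of $Z$ is then a component of $Z'$, so $Z'$ has more of them. Counting the components of each dimension is thus injective on a chain.
\end{proof}

\subsection{A gluing construction}
Let $A$ be an algebra generated by a finite-dimensional subspace $A_1\ni1$. Put $A_0=\kk$, $A_i=A_1\cdots A_1$ ($i$ factors) for $i>0$, and $A_i=0$ for $i<0$. Let $\Gamma(A,\ell)$ be the linear category with objects $0,\dots,\ell$ and $\Hom(i,j)=A_{j-i}$, viewed as a finite-dimensional algebra.

A left module $X$ consists of spaces $X_0,\dots,X_\ell$, with $A_{j-i}$ acting by maps $X_i\to X_j$. We write $z\colon X_i\to X_{i+1}$ for the action of $1\in A_1$. The indecomposable projectives $P_i$ have $(P_i)_j=A_{j-i}$. A finite-dimensional $A$-module $V$ gives a module $\ul V$ with $\ul V_i=V$ for all $i$.

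Now let $B$ be finitely presented. Take for $B_1$ the span of all words of length at most $r$ in the generators, where $r\ge1$ is at least the degree of each relation. Then
\begin{equation}\label{eq:modules}
 \text{a $\Gamma(B,2)$-module with both maps $z$ bijective is isomorphic to some $\ul W$.}
\end{equation}
To see this, identify $X_0,X_1,X_2$ along $z$. The equality $1\cdot x=x\cdot1$ in $B_2$ shows that $x\in B_1$ acts by the same operator $\rho(x)$ in both places. Also $\rho(xy)=\rho(x)\rho(y)$ whenever $x,y,xy\in B_1$. So the images of the generators satisfy the relations of $B$, and the resulting representation extends $\rho$. This way of encoding finitely presented algebras is close to that of Neeman, Ranicki and Schofield \cite{NRS}.

\begin{lemma}\label{lem:glue}
Let $\Gamma=\Gamma(A,\ell)$, let $B$ be finitely presented, and let $0\ne\theta\in A_\ell\otimes B$. For a finite-dimensional $A$-module $V$, let $\WW(V)$ be the class of finite-dimensional $B$-modules $W$ such that $\theta$ is bijective on $V\otimes W$.

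There are a finite-dimensional algebra $\Lambda$ of finite global dimension, with $\ell+4$ simple modules, and an embedding $\Db(\Gamma)\subset\DD=\Db(\Lambda)$ with the following property. If $\ul V$ and $\ul V'$ are spherical in $\Db(\Gamma)$, then
\[ \DD_{\ul V}\subset\DD_{\ul V'}\iff\WW(V)\subset\WW(V'). \]
\end{lemma}

\begin{proof}
Choose $r$ so large that $\theta\in A_\ell\otimes B_2$. Put $\Gamma'=\Gamma(B,2)$, with projectives $P'_j$. Consider the three maps of projective $\Gamma\otimes\Gamma'$-modules
\[ \theta\colon P_\ell\otimes P'_2\to P_0\otimes P'_0,\qquad 1\otimes z\colon P_0\otimes P'_{j+1}\to P_0\otimes P'_j\quad(j=0,1). \]
They are injective: the first is non-zero with one-dimensional source, and the others come from the inclusions $B_{i-1}\subset B_i$. Let $M$ be the direct sum of their cokernels.

Let $\Lambda$ be the triangular matrix algebra whose modules are the triples $(X,Y,X\otimes_{\Gamma'}M\to Y)$, with $X$ a right $\Gamma'$-module and $Y$ a left $\Gamma$-module. Its quiver has $\ell+4$ vertices and no oriented cycles, so its global dimension is finite. The triples $(X,0,0)$ and $(0,Y,0)$ give a decomposition $\DD=\sod{\cA,\Db(\Gamma)}$, where $\cA$ is the bounded derived category of right $\Gamma'$-modules. For $X\in\cA$ and $Y\in\Db(\Gamma)$ we have
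\[ \Hom^\bullet_\Lambda(X,Y)\cong\Hom^\bullet_\Gamma(X\otimes^{\mathbf L}_{\Gamma'}M,Y)[-1]\cong\Hom^\bullet_{\Gamma\otimes\Gamma'}(M,Y\otimes X^*)[-1]. \]
We compute this for $Y=\ul V$, using the above projective resolution of $M$. It vanishes if and only if
\[ \theta\colon V\otimes X^*_0\to V\otimes X^*_2\qquad\text{and}\qquad z\colon X^*_j\to X^*_{j+1}\quad(j=0,1) \]
are quasi-isomorphisms. By \eqref{eq:modules}, this means that every cohomology module of $X^*$ is of the form $\ul W$ with $W\in\WW(V)$. The claim follows from \eqref{eq:compare}.
\end{proof}

\begin{example}\label{ex:five}
Let $A=\kk[t]$, $A_1=\kk\oplus\kk t$ and $\ell=1$, so that $\Gamma$ is the Kronecker algebra. For $V_\lambda=\kk[t]/(t-\lambda)$, the module $\ul V_\lambda$ corresponds to a skyscraper sheaf on $\mathbb P^1$ and is $1$-spherical. Fix a prime $q\ne\chara\kk$ and put
\[ B=\kk\langle b,u,v\rangle/(bu-ub^q,\ vu-b+1),\qquad\theta=t\otimes1-1\otimes b. \]
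Then $\WW(V_\lambda)$ consists of the modules on which $\lambda$ is not an eigenvalue of $b$.

Choose primitive $q^j$-th roots of unity $\zeta_j$ with $\zeta_j^q=\zeta_{j-1}$. Suppose that $bx=\zeta_jx$ with $x\ne0$ and $j\ge1$. Then $bux=\zeta_{j-1}ux$, and $ux\ne0$ because $vux=(\zeta_j-1)x$. Hence $\WW(V_{\zeta_{j-1}})\subset\WW(V_{\zeta_j})$.

This inclusion is strict, as witnessed by the module with basis $e_0,\dots,e_{j-1}$ and
\[ be_i=\zeta_ie_i,\qquad ue_i=e_{i-1},\qquad ve_i=(\zeta_{i+1}-1)e_{i+1}\qquad(e_{-1}=e_j=0). \]
So Lemma~\ref{lem:glue} yields an algebra with five simple modules whose spherelike poset has an infinite ascending chain.
\end{example}

\subsection{All countable posets}

\begin{theorem}\label{thm:universal}
Let $\chara\kk=0$. There is a finite-dimensional algebra $\Lambda$ of finite global dimension, with seven simple modules, such that every countable poset embeds into $\PP(\Db(\Lambda))$. Only $3$-spherelike modules are needed.
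\end{theorem}

\begin{proof}
Let $U=U(\mathfrak{sl}_2)$, with standard generators $e,f,h$ and $U_1=\kk\oplus\mathfrak{sl}_2$. Let $V_N$ be the simple module of dimension $N$. Its weights are the integers $x\equiv N-1\pmod 2$ with $|x|<N$, and the Casimir element $\Omega=(h+1)^2+4fe$ acts on it by $N^2$. By Lemma~\ref{lem:sl2} in the Appendix, $\ul V_N$ is $3$-spherical over $\Gamma(U,3)$.

We apply Lemma~\ref{lem:glue} with $A=U$, $\ell=3$ and $B=U^{\otimes3}$. Write $h_i$ and $\Omega_i$ for the copies of $h$ and $\Omega$ in $B$, and put
\begin{align*}
 E&=(\Omega_1-\Omega_2)^2+(\Omega_3-5\Omega_1+4)^2+(h_1^2h_2^2-16\Omega_1)^2,\\
 \theta&=\Omega\otimes1-h^2\otimes h_1^2(1-E).
\end{align*}
The factor $1-E$ is a device of Putnam from the theory of Diophantine sets.

\emph{Step 1: Fibonacci numbers.} Let $u_m$ and $v_m$ be the Fibonacci and Lucas numbers. We recall the following classical facts.
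\begin{itemize}
\item The positive solutions of $v^2=5u^2-4$ are the pairs $(u_m,v_m)$ with $m$ odd.
\item $\gcd(u_a,u_m)=u_{\gcd(a,m)}$. In particular, $2\mid u_m$ if and only if $3\mid m$, and $5\mid u_m$ if and only if $5\mid m$.
\item For $a>12$ there is a prime $p_a$ such that $p_a\mid u_m$ if and only if $a\mid m$. This is Carmichael's theorem on primitive divisors \cite{Carmichael}. Note that $p_a\ne2,5$.
\end{itemize}
Let $\mathbb M$ be the set of integers greater than $12$ which are divisible by $5$ and coprime to $6$. For $m\in\mathbb M$, put $W_m=V_{u_m}\otimes V_{u_m}\otimes V_{v_m}$. These simple $B$-modules are pairwise non-isomorphic. For a finite non-empty set $I\subset\mathbb M$, put $n_I=\prod_{a\in I}p_a$.

\emph{Step 2: the kernel of $\theta$.} Let $W=V_u\otimes V_{u'}\otimes V_v$ be a simple $B$-module. We claim that $\theta$ fails to be bijective on $V_{2n_I}\otimes W$ if and only if $W\cong W_m$ for some $m\in\mathbb M$ divisible by an element of $I$.

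Take a weight vector on which $h,h_1,h_2$ act by $x,y_1,y_2$. There $E$ acts by a non-negative integer, which we also call $E$, and $\theta$ acts by $4n_I^2-x^2y_1^2(1-E)$. This vanishes exactly if $E=0$ and $|xy_1|=2n_I$, that is, if
\begin{equation}\label{eq:system}
 u=u',\qquad v^2=5u^2-4,\qquad|y_1y_2|=4u,\qquad|xy_1|=2n_I.
\end{equation}

Assume \eqref{eq:system}. The weights $y_1,y_2$ of $V_u$ have the same parity and an even product. So both are even, and $u$ is odd. Hence $u=u_m$ and $v=v_m$ with $m$ coprime to $6$. The integer $y=|y_1|/2$ divides both $u$ and $n_I$, and $|y_2|<u$ forces $y>2$. Thus $p_a\mid u_m$ for some $a\in I$. This means $a\mid m$, and then $m\in\mathbb M$.

Conversely, let $a\in I$ divide $m\in\mathbb M$. Then $u=u_m$ is odd and divisible by $5p_a$. So $y_1=2p_a$ and $y_2=2u/p_a$ are weights of $V_u$. The odd number $x=n_I/p_a$ is a weight of $V_{2n_I}$. These solve \eqref{eq:system}, and the claim follows.

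Finite-dimensional $B$-modules are semisimple. Writing $F_I=\ul V_{2n_I}$ and $\DD=\Db(\Lambda)$, Lemma~\ref{lem:glue} therefore gives
\begin{equation}\label{eq:order}
 \DD_{F_I}\subset\DD_{F_J}\iff\text{each element of $J$ is divisible by an element of $I$.}
\end{equation}

\emph{Step 3: universality.} Orders of this kind are universal, by Fiala, Hubi\v cka and Long \cite{FHL}. We repeat their argument. Let $\preceq$ be a partial order on an initial segment of $\{1,2,\dots\}$. Choose distinct primes $q_t\ge7$ and put
\[ a_j=5\prod_{t\le j,\ t\preceq j}q_t\in\mathbb M,\qquad I(i)=\{a_j:j\le i,\ i\preceq j\}. \]
Note that $a_i\in I(i)$.

Suppose that $i\preceq i'$, and take $j\le i'$ with $i'\preceq j$. Then $i\preceq j$. If $j\le i$, then $a_j\in I(i)$, and if $j>i$, then $a_i\mid a_j$. So each element of $I(i')$ is divisible by one of $I(i)$.

Conversely, suppose that $a_{i'}$ is divisible by some $a_j$ with $i\preceq j$. Then $q_j\mid a_{i'}$, so $i\preceq j\preceq i'$. By \eqref{eq:order}, the map $i\mapsto\DD_{F_{I(i)}}$ is an embedding.
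\end{proof}

Together with Proposition~\ref{prop:countable}, this settles which chains occur in characteristic zero: a linear order embeds into the spherelike poset of some smooth and proper category if and only if it is countable.

\section{Examples from algebraic geometry}

\subsection{Ruled surfaces}
Suppose that $\DD=\sod{\cA,\CC}$ is Hom-finite with a Serre functor, and that $F\in\CC$ is spherical in $\CC$. Then $\CC\subset\lorth Q_F$, so $Q_F\in\cA$. By (V1) and (V2), the decomposition descends to $\DD^F=\sod{\cA/\sod{Q_F},\CC}$.

\begin{example}
Let $X\to C$ be a ruled surface and $F=\OO_P$, where $P$ is the fibre over $p\in C$. Here $\cA\cong\CC\cong\Db(C)$. By \cite[Ex.~5.7]{HKP}, $Q_F=\OO_P(-1)^2[1]$, which generates the objects of $\cA$ supported at $p$. Hence
\[ \DD^F=\sod{\Db(C\setminus\{p\}),\Db(C)}. \]
The spherical subcategory retains only the torsion complexes in the first component. So it is strictly smaller than the spherical quotient.
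\end{example}

\subsection{Open and singular varieties}

\begin{corollary}
Let $\chara\kk=0$, let $Y$ be a quasi-projective variety, and let $\Perf_c(Y)$ be the category of perfect complexes with proper support. For every spherical object $S$ of $\Perf_c(Y)$, there are a smooth and proper category $\DD$ and a spherelike object $F\in\DD$ with $(\DD_F,F)\cong(\Perf_c(Y),S)$.
\end{corollary}

\begin{proof}
By \cite{Efimov}, the bounded derived category of any separated scheme of finite type in characteristic zero is compactifiable up to direct summands. By Lemma~\ref{lem:finite} and Theorem~\ref{thm:classification}(3), it suffices to check that $\Db(Y)_\fin=\Perf_c(Y)$.

Objects of $\Perf_c(Y)$ are finite. Conversely, testing against skyscraper sheaves shows that a finite object $B$ is perfect. If its support were not proper, it would contain a closed affine curve $C$, and $\Hom^\bullet(B,\OO_C)$ would be infinite-dimensional.
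\end{proof}

For instance, the torsion complexes on the affine line form a spherical subcategory. So do the perfect complexes on a nodal cubic curve.

\subsection{A threefold with infinite height}
Assume $\chara\kk\ne2$, and let $Y$ be the Kummer surface of $E\times E$ for an elliptic curve $E$. Let $C_0$ be the exceptional curve over the origin. For $n\ge1$, the graph of multiplication by $n$ gives a smooth rational curve $C_n\subset Y$ meeting $C_0$. These are distinct $(-2)$-curves, so each $\OO_{C_n}$ is $2$-spherical.

Let $L$ be very ample on $Y$, and let $\pi\colon X\to Y$ be the $\mathbb P^1$-bundle with $\pi_*\OO_X(1)=\OO_Y\oplus L$.

\begin{proposition}\label{prop:threefold}
The finite sets of positive integers, ordered by reverse inclusion, embed into $\PP(\Db(X))$. In particular, this poset contains every finite poset and an infinite descending chain.
\end{proposition}

\begin{proof}
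For $I=\{i_1<\dots<i_r\}$, let $S_I$ be obtained from $\OO_{C_0}$ by applying in turn the twists along $\OO_{C_{i_1}},\dots,\OO_{C_{i_r}}$. This object is $2$-spherical. We claim that its support is $C_0\cup\bigcup_{i\in I}C_i$, and it is clearly no larger.

For a complex $S$ supported on curves, let $[S]$ be the $1$-cycle given by the alternating sums of generic lengths. By Riemann--Roch,
\[ [\TTT_{\OO_{C_i}}S]=[S]-\chi(\OO_{C_i},S)\,C_i=[S]+(C_i\cdot[S])\,C_i. \]
If $[S]$ is effective and contains $C_0$ but not $C_i$, then $C_i\cdot[S]>0$. The claim follows by induction.

We have $\DD=\Db(X)=\sod{\pi^*\Db(Y)\otimes\OO_X(-1),\pi^*\Db(Y)}$. For $A\in\Db(Y)$ and $N=A^\vee\otimes S_I$,
\[ \Hom^\bullet(\pi^*A\otimes\OO_X(-1),\pi^*S_I)=H^\bullet(Y,N)\oplus H^\bullet(Y,N\otimes L). \]
Suppose that this vanishes. Choose two sections of $L$ without a common zero on the curve $\supp S_I$. Their Koszul complex $L^{-1}\to\OO_Y^2\to L$ becomes acyclic after tensoring with $N$. By induction, $H^\bullet(Y,N\otimes L^j)=0$ for all $j\in\mathbb Z$, so $N=0$.

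Thus the vanishing is equivalent to $\supp A\cap\supp S_I=\varnothing$. Testing with skyscraper sheaves and using \eqref{eq:compare}, we find that $\DD_{\pi^*S_I}\subset\DD_{\pi^*S_J}$ if and only if $J\subset I$.
\end{proof}

\appendix
\section{Spherical modules from $\mathfrak{sl}_2$}

\noindent
Let $\chara\kk=0$, $\fg=\mathfrak{sl}_2$ and $U=U(\fg)$, with $U_1=\kk\oplus\fg$. The algebra $\Gamma=\Gamma(U,3)$ is the Beilinson algebra of the homogenised enveloping algebra studied by Le Bruyn and Smith \cite{LBS}. We give a direct proof of the fact we need.

\begin{lemma}\label{lem:sl2}
If $V$ is a finite-dimensional simple $U$-module, then $\ul V$ is $3$-spherical in $\Db(\Gamma)$.
\end{lemma}

\begin{proof}
The differentials of the Chevalley--Eilenberg resolution $U\otimes\bigwedge^\bullet\fg\otimes V$ of $V$ are matrices over $U_1$. They define a complex $R$ of projective $\Gamma$-modules with $R^{-p}=P_p\otimes\bigwedge^p\fg\otimes V$ for $0\le p\le3$, and a map $R\to\ul V$.

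At the vertex $0$, the complex $R$ is just $V$. Passing from the vertex $j-1$ to the vertex $j$ is injective, with cokernel $\mathrm{Sym}^{j-\bullet}\fg\otimes\bigwedge^\bullet\fg\otimes V$ by the Poincar\'e--Birkhoff--Witt theorem. This is a strand of the Koszul complex, and it is acyclic for $j\ge1$. So $R$ resolves $\ul V$. Hence
\[ \Hom^\bullet(\ul V,\ul V)=H^\bullet(\fg,\End_\kk V)=H^\bullet(\fg,\kk)=\kk\oplus\kk[-3], \]
because non-trivial simple $\fg$-modules have no cohomology.

Next, $(\SSS\ul V)_j$ is dual to the complex $\Hom(R,P_j)$, whose term in degree $p$ is $\Hom_\kk(\bigwedge^p\fg\otimes V,U_{p-j})$. For $j=3$, this complex is concentrated in degree $3$ and has dimension $\dim V$. For $j<3$, the map $z\colon P_{j+1}\to P_j$ induces an inclusion of complexes, whose cokernel has the terms
\[ \textstyle\Hom_\kk(\bigwedge^p\fg\otimes V,\mathrm{Sym}^{p-j}\fg)\cong V^*\otimes\bigwedge^{3-p}\fg\otimes\mathrm{Sym}^{p-j}\fg. \]
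This is the Koszul strand of total degree $3-j>0$, so it is acyclic. Therefore $\omega(\ul V)=\SSS\ul V[-3]$ is a module of the same dimension as $\ul V$, with all maps $z$ bijective.

By Serre duality, there is a non-zero map $\ul V\to\omega(\ul V)$. It commutes with the bijections $z$, so its kernel is $\ul V'$ for a proper submodule $V'\subset V$. As $V$ is simple, the map is injective, and hence an isomorphism.
\end{proof}

\end{document}
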